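# Levi-Civita connections on quantum circle bundles: rigidity and complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs and Majid found the Levi-Civita connections on quantum $SU(2)$ with its 3D calculus, assuming that both the metric and the connection are $SU_q(2)\times U(1)$-invariant. We remove all these invariance assumptions. We also extend the classification to the circle bundle over every irreducible quantum flag manifold, which covers all odd-dimensional quantum spheres. The key step is a general rigidity theorem: on Drinfeld–Jimbo quantum groups and on these homogeneous spaces, bimodule connections are automatically covariant.

## 1. Introduction

### Definitions

Let $(\Omega,d)$ be a first-order calculus over an algebra $B$. A *bimodule connection* is a left connection $\nabla:\Omega\to\Omega\otimes_B\Omega$ such that
$$\nabla(\xi b)=(\nabla\xi)b+\sigma(\xi\otimes db)$$
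for some bimodule map $\sigma$. It is *torsion-free* if $\wedge\nabla=d$, with 2-forms taken in the maximal prolongation of $\Omega$.

For a $*$-calculus put $\dagger(\xi\otimes\eta)=\eta^*\otimes\xi^*$. The connection is *star-compatible* if $(\sigma\dagger)^2=\mathrm{id}$. It is *star-preserving*, a stronger condition, if $\nabla(\xi^*)=\sigma\dagger\nabla\xi$.

A *Hermitian metric* is a map $h:\Omega\times\Omega\to B$ that is left $B$-linear in the first variable and satisfies $h(\xi,\eta)^*=h(\eta,\xi)$. We require $h(\xi,\xi)$ to be nonzero and positive in the reduced $C^*$-completion whenever $\xi\ne0$. As with the metrics actually used in [BM, §6], no compatibility with the right module structure is imposed. The connection *preserves* $h$ if
$$dh(\xi,\eta)=h(\nabla\xi,\eta)+h(\nabla\eta,\xi)^*,\qquad\text{where } h(\omega\otimes\xi,\eta)=\omega\, h(\xi,\eta).$$
Following [BM], a *Levi-Civita connection* for $h$ is a torsion-free, star-compatible bimodule connection preserving $h$.

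### Known results

The main theorem of Beggs and Majid [BM, Theorem 6.2.3] concerns the three-parameter family of left-invariant and right $U(1)$-invariant metrics on $SU_q(2)$. Among connections with the same two invariances, each such metric has four Levi-Civita connections. Exactly one of them has a classical limit.

Arnlind, Ilwale and Landi [AIL] treat more general metrics on $SU_q(2)$. They use one-sided connections and their own torsion condition, and their solutions contain free parameters.

In higher rank, Matassa [Ma] constructed Levi-Civita connections on quantum projective spaces. Bhowmick, Ghosh, Krutov and Ó Buachalla [BGKO, Theorem 6.14] treated all irreducible quantum flag manifolds, with the Heckenberger–Kolb calculus and $0<q<1$. They proved that every real *covariant* quantum metric has a unique *covariant* torsion-free compatible connection. There a quantum metric is an element of $\Omega\otimes_B\Omega$ whose inverse is a bimodule map.

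Mesland and Rennie [MR] give general criteria for existence, and for uniqueness when $\sigma$ is prescribed. Bicovariant calculi, with other compatibility conditions, are treated in [HS, AW]. To my knowledge, neither theorem below is in the literature.

### Notation

Throughout, $\mathfrak g$ is a complex simple Lie algebra, $q>0$ and $q\ne1$. Let $U=U_q(\mathfrak g)$, with Cartan elements $K_\mu$ for all real weights $\mu$ and with the conventions of [KS]:
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad E_i^*=K_iF_i .$$
Let $\mathcal O=\mathcal O_q(G)=\bigoplus_\lambda C(\lambda)$ be the algebra of matrix coefficients $c_{f,v}$ of the simple modules $V(\lambda)$. It carries the action $u\triangleright c_{f,v}=c_{f,uv}$, which satisfies $u\triangleright a^*=(S(u)^*\triangleright a)^*$. *Covariant* means colinear for the left coaction of $\mathcal O$.

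Fix a simple root $\alpha$ with coefficient one in the highest root. Let $\varpi$ be its fundamental weight and $E,F,K$ its generators. Let $U'$ be generated by the other $E_j,F_j$ and by the $K_\mu$ with $\mu\perp\varpi$. Put
$$P=\mathcal O^{U'}.$$
This algebra, often written $\mathcal O_q(G/L_S^{\mathrm s})$, is the quantum circle bundle over the irreducible flag manifold defined by $\alpha$. Over $\mathbb{CP}^n$ it is the quantum sphere $S_q^{2n+1}$. Over the quadric $Q_n$, $n\geq 3$, it is a quantum Stiefel manifold.

Set
$$s=q^{(\alpha,\alpha)/2},\quad \epsilon=s^2-1,\quad \delta=\frac{(\alpha,\varpi)}{(\varpi,\varpi)},\quad \gamma=s^{2\delta},\quad\kappa=s^{\delta-1},\quad \tau=K_{\delta\varpi},\quad L=K^{-1}\tau,$$
$$X_+=s^{-1/2}EL,\qquad X_-=s^{-3/2}F\tau,\qquad X_0=(\tau^2-1)/\epsilon .$$
Write $u\cdot X=u_{(1)}XS(u_{(2)})$ for the adjoint action, and define
$$T^\pm=U'\cdot X_\pm,\qquad H=T^+\oplus T^-,\qquad T=H\oplus\mathbb CX_0 .$$
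Our calculus on $P$ is
$$\Omega=\operatorname{Hom}_{U'}(T,\mathcal O),\qquad dp(X)=X\triangleright p.$$
Section 2 shows that it is a $*$-calculus of classical dimension. Its $*$-structure comes from an antilinear involution $J$ of $T$.

For $\mathfrak{sl}_2$ we have $T=\operatorname{span}(E,FK,K^2-1)$, and $\Omega$ is the 3D calculus of [BM]. In general the construction adds a vertical direction to tangent spaces of the kind used in [HK, Kr].

A $U'$-invariant inner product $\langle\,,\rangle$ on $T$, antilinear in the first variable and with orthonormal basis $w_i$, defines a metric
$$h(\xi,\eta)=\sum_i\xi(w_i)\eta(w_i)^*.$$
We call these metrics *invariant*. Such a metric is *diagonal* if $T^+$, $T^-$ and $X_0$ are mutually orthogonal. Put
$$g_\pm=\langle X_\pm,X_\pm\rangle,\qquad g_0=\langle X_0,X_0\rangle,\qquad\chi=\epsilon g_0+g_--g_+ .$$

### New results

**Theorem A (automatic covariance).** *Let $(B,\Omega)$ be one of the following:*

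1. *$\mathcal O$ with any finite-dimensional left-covariant calculus;*
2. *an irreducible quantum flag manifold with its Heckenberger–Kolb calculus;*
3. *$P$ with the calculus above.*

*Then every bimodule map $\Omega^{\otimes m}\to\Omega^{\otimes n}$, for $m,n\ge0$, is covariant. Every bimodule connection on $\Omega$ is covariant.*

In particular, both covariance hypotheses can be dropped from [BGKO]. Every real quantum metric there has exactly one torsion-free compatible bimodule connection.

**Theorem B (classification).** *Let $h$ be any Hermitian metric on the calculus $\Omega$ over $P$.*

1. *If $h$ has a Levi-Civita connection, then $h$ is invariant and $X_0\perp H$.*

2. *Suppose $h$ is invariant and $X_0\perp H$. Its Levi-Civita connections correspond bijectively to pairs $(A,a_0)$, where $a_0=\pm1$ and $A\in\operatorname{End}_{U'}(H)$ is self-adjoint with*
$$(AJ)^2=1,\qquad \gamma\langle X_-,AX_-\rangle-\gamma^{-1}\langle X_+,AX_+\rangle=\chi. \tag{1}$$
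*When the base is $\mathbb{CP}^2$, one must also require $h$ and $A$ to be diagonal.*

3. *Every diagonal metric has four Levi-Civita connections, given by $a_0=\pm1$ and $A|_{T^\pm}=t^{\pm1}$, where*
$$g_+t^2+\gamma\chi t-\gamma^2g_-=0. \tag{2}$$
*It has no others, except for one ray of metrics over each quadric, where there are two additional circles of connections.*

   *Exactly one of the four, with $a_0=1$ and $t>0$, has a limit as $q\to1$. When $g_+=g_-$, this limit is the classical Levi-Civita connection.*

   *One of the four is star-preserving if and only if $t>0$ and $2(g_+-g_-)=\epsilon g_0$.*

4. *A non-diagonal metric can have a Levi-Civita connection only when the base is $\mathbb{CP}^1$ or a quadric. In those cases Proposition 8 lists all solutions. On $SU_q(2)$, a nonempty open subset of the invariant metrics with $X_0\perp H$ has no Levi-Civita connection.*

For example, on $S_q^{2n+1}$ with $n\ge2$, the Hermitian metrics admitting a Levi-Civita connection form exactly a three-parameter family. Each has exactly four. For $q>0$, the theorem of [BM] is the case $\mathfrak g=\mathfrak{sl}_2$ of part 3, restricted to invariant connections.

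## 2. The calculus

The element $L$ lies in $U'$, and $\tau$ commutes with $U'$. On $\mathcal O$, $\tau$ is a diagonalizable algebra automorphism with positive eigenvalues, and $\tau(a^*)=(\tau^{-1}a)^*$. The defining relations give
$$\Delta X_\pm=X_\pm\otimes\tau+L\otimes X_\pm,\qquad \Delta X_0=X_0\otimes\tau^2+1\otimes X_0,\qquad X_+^*=\kappa^{-1}X_-, \tag{3}$$
$$\tau X_\pm=s^{\pm\delta}X_\pm\tau,\qquad LX_\pm=s^{\pm(\delta-2)}X_\pm L,\qquad \kappa X_+X_--\kappa^{-1}X_-X_+=\frac{\tau^2-L^2}{\epsilon}. \tag{4}$$

For the adjoint action of $U'$, $X_+$ is a lowest weight vector and $X_-$ is a highest weight vector. By the Serre relations, $T^\pm$ are finite-dimensional simple modules. They are dual to each other and have the characters of the two opposite nilradicals. Thus $T$ has the classical dimension.

Give $H$ *level* $\ell=1$ and $X_0$ level $2$. Give $T^\pm$ *charge* $\pm1$ and $X_0$ charge $0$. Both gradings extend additively to tensors. Let $D$ act as $\gamma^{\pm1}$ on $T^\pm$.

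For $n>0$, let $v_n$ be a highest weight vector of $V(n\varpi)$ and $v_{-n}$ a lowest weight vector of its dual. These vectors are $U'$-invariant, and
$$\tau v_{\pm n}=s^{\pm n}v_{\pm n},\qquad T^\pm v_{\pm n}=0,\qquad X_\mp v_{\pm n}\ne0. \tag{5}$$
Elements of different charges shift $\tau$-eigenvalues differently. Together with (5) and the simplicity of $T^\pm$, this shows that $T$ acts faithfully on $P$.

**Sections.** For $W=T^{\otimes m}$ put $\Gamma(W)=\operatorname{Hom}_{U'}(W,\mathcal O)$. This is a bimodule with
$$(p\xi p')(w)=p\,\xi(w)\,\tau^{\ell(w)}(p').$$
Choose an invariant inner product on $W$ and embed $W$ isometrically in a unitary $U$-module. Matrix coefficients then give finitely many $\zeta_a\in\Gamma(W)$ with
$$\sum_a\zeta_a(v)^*\zeta_a(w)=\langle v,w\rangle1. \tag{6}$$
Hence $\xi=\sum_a\big(\sum_i\xi(w_i)\zeta_a(w_i)^*\big)\zeta_a$, and the coefficients lie in $P$. This expansion gives isomorphisms
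$$\mathcal O\otimes_P\Gamma(W)\cong\operatorname{Hom}(W,\mathcal O),\qquad \Gamma(W)\otimes_P\Gamma(W')\cong\Gamma(W\otimes W'),$$
the second by $(\xi\otimes\eta)(w\otimes w')=\xi(w)\tau^{\ell(w)}(\eta(w'))$.

Equation (6) also lets us *cancel sections*: if $\sum_i\xi(w_i)a_i=0$ for all $\xi$, then all $a_i=0$.

We use two consequences of Takeuchi's equivalence [T, MS].

- Covariant left-linear maps $\Gamma(W)\to\Gamma(W')$ are dual to $U'$-maps $W'\to W$. Covariant left-linear maps $\Gamma(W)\to\mathcal O$ are evaluations at vectors of $W$.
- Covariant left submodules of $\Gamma(W)$ are exactly the annihilators of $U'$-submodules of $W$.

By (3) and $U'$-equivariance,
$$X\triangleright(pa)=(X\triangleright p)\tau^{\ell(X)}(a)+p(X\triangleright a)\qquad(X\in T,\ p\in P,\ a\in\mathcal O). \tag{7}$$
So $d:P\to\Omega=\Gamma(T)$ is a derivation. The annihilator of $P\,dP$ in $T$ is zero, so $P\,dP=\Omega$.

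**The involution.** Put $JX_\pm=-X_\pm^*=-\kappa^{\mp1}X_\mp$ and $JX_0=-X_0$. Since $S(X_\pm)=-L^{-1}X_\pm\tau^{-1}$, we have, for $a\in\mathcal O$,
$$X_\pm\triangleright a^*=\tau\big(((JX_\pm)L^{-1}\triangleright a)^*\big),\qquad X_0\triangleright a^*=\tau^2\big((JX_0\triangleright a)^*\big). \tag{8}$$
Extend $J$ by $J(u\cdot X)=S(u)^*\cdot JX$. Then $X\triangleright p^*=\tau^{\ell(X)}((JX\triangleright p)^*)$ for $p\in P$. By faithfulness $J$ is well defined, and $J^2=1$.

The formula $\xi^*(X)=\tau^{\ell(X)}(\xi(JX)^*)$ now makes $\Omega$ a $*$-calculus. On $\Gamma(T\otimes T)$,
$$(\dagger\Psi)(z)=\tau^{\ell(z)}(\Psi(jz)^*),\qquad j(X\otimes Y)=JY\otimes JX .$$

## 3. Proof of Theorem A

We work with leading terms in the Peter–Weyl decomposition. The basic facts about these terms are standard; see [Jo, Chapter 9].

Fix highest weight vectors. They determine an embedding $\iota:V(\lambda+\mu)\to V(\mu)\otimes V(\lambda)$ and a $U$-linear projection $\pi$ with $\pi\iota=1$. Define the Cartan products
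$$v\bullet w=\pi(v\otimes w),\qquad f\bullet f'=(f\otimes f')\iota.$$
The $C(\lambda+\mu)$-component of $c_{f,v}c_{f',w}$ is $c_{f\bullet f',\,v\bullet w}$.

These products have no zero divisors. Indeed, let $a,b$ be maximal with $E_i^av\ne0$ and $E_i^bw\ne0$. Then $E_i^{a+b}(v\otimes w)$ is a nonzero pure tensor. Iterating leads to a nonzero highest weight vector of weight $\lambda+\mu$, so $v\bullet w\ne0$. For functionals, use the right action of the $F_i$.

The $R$-matrix gives two braidings $\check R_\pm$, with
$$\check R_\pm(v\otimes w)=q^{\pm(\operatorname{wt}v,\operatorname{wt}w)}w\otimes v+\sum w'\otimes v'. \tag{9}$$
For $\check R_+$, the extra terms have $\operatorname{wt}v'>\operatorname{wt}v$ and $\operatorname{wt}w'<\operatorname{wt}w$. For $\check R_-$ the inequalities are reversed.

In the next two lemmas, $\mu\ne0$ is a dominant weight with $w_0\mu=-\mu$.

**Lemma 1.** *Let $\lambda\ne0$ and $f',f''\in V(\lambda)^*$. If $f\bullet f'=f''\bullet f$ for all $f\in V(\mu)^*$, then $f'=0$.*

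*Proof.* Let $f_\pm\ne0$ be functionals supported on the extreme weights $\pm\mu$. Let $f'_\nu,f''_\nu$ denote the components supported on the weight $\nu$. By (9),
$$(f''_\nu\otimes f_\mp)\check R_\pm=q^{-(\mu,\nu)}f_\mp\otimes f''_\nu .$$
On the Cartan component, $\check R_\pm$ acts by $q^{\pm(\lambda,\mu)}$. Therefore
$$f''_\nu\bullet f_\mp=q^{-(\mu,\nu)\mp(\lambda,\mu)}f_\mp\bullet f''_\nu .$$
Since there are no zero divisors, $f'_\nu=q^{-(\mu,\nu)\mp(\lambda,\mu)}f''_\nu$ for both signs. As $\mathfrak g$ is simple, $(\lambda,\mu)>0$. Hence $f'_\nu=0$. ∎

**Lemma 2.** *Let $Y\subset\mathcal O$ be a finite-dimensional subspace and $0\ne v\in V(\mu)$. Suppose that for each $x\in Y$ there are $y_j\in Y$ and $v'_j\in V(\mu)$ such that*
$$c_{f,v}\,x-\sum_jy_j\,c_{f,v'_j}\in C(\mu)\qquad\text{for all }f\in V(\mu)^*.$$
*Then $Y\subset\mathbb C1$.*

*Proof.* Suppose not. Choose $\lambda\ne0$ maximal in the dominance order among the Peter–Weyl components occurring in $Y$. Take $x\in Y$ with nonzero $\lambda$-component $\sum_ac_{f_a,w_a}$, where the $f_a$ are independent and all $w_a\ne0$.

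Project the hypothesis to $C(\lambda+\mu)$. By maximality, only the $\lambda$-components of $x$ and the $y_j$ contribute. We obtain
$$\sum_a(f\bullet f_a)\otimes(v\bullet w_a)=\sum_b(f''_b\bullet f)\otimes w''_b,$$
with $f''_b$ and $w''_b$ independent of $f$. Apply to the second factor a functional that is nonzero on $v\bullet w_1$. This gives $f\bullet f'=f''\bullet f$ for all $f$, with $f'\ne0$, contradicting Lemma 1. ∎

*Proof of Theorem A.* In each case $B\ne\mathbb C$ is the algebra of invariants of a Hopf $*$-subalgebra of $U$. So some $V(\lambda)$ with $\lambda\ne0$ has a nonzero invariant vector, and so does its dual. Their Cartan product is a nonzero invariant vector $v\in V(\mu)$, where $\mu=\lambda-w_0\lambda$. Thus $c_{f,v}\in B$ for all $f$.

Each $\mathcal E=\Omega^{\otimes m}$ embeds in $\mathcal O\otimes_B\mathcal E$. The latter has a finite left $\mathcal O$-basis of coinvariants $e_i$, with
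$$e_ib=\sum_jM_{ij}(b)e_j,\qquad be_i=\sum_je_jM'_{ij}(b)$$
for covariant maps $M_{ij},M'_{ij}:B\to B$. In case 1 this is [W, Theorem 2.1]. In case 2 we have $e_ib=be_i$, because $B^+\Omega=\Omega B^+$ for the augmentation ideal $B^+$ [HK]. In case 3 we may take $e_ip=\tau^{\ell_i}(p)e_i$.

**Claim.** *Let $\phi:\mathcal E\to\mathcal F=\Omega^{\otimes n}$ be left-linear. If $e\otimes b\mapsto\phi(eb)-\phi(e)b$ is covariant, then $\phi$ is covariant.*

Extend $\phi$ left $\mathcal O$-linearly and write $\phi(e_i)=\sum_ax_{ia}e'_a$ in coinvariant bases. Applying $\phi$ to $be_i=\sum_je_jM'_{ij}(b)$ shows that
$$b\longmapsto bx_{ia}-\sum_{j,c}x_{jc}\,M^{\mathcal F}_{ca}(M'_{ij}(b))$$
is covariant. A covariant map sends $c_{f,v}$ to $c_{f,v'}$, with $v'$ independent of $f$. So Lemma 2 applies to the span of the $x_{ia}$. They are scalars, which proves the claim.

The claim applies directly to bimodule maps. In particular, the map $\sigma$ of any bimodule connection $\nabla$ is covariant.

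In each case there is a covariant left connection $\nabla^0$. In case 1 take $\nabla^0e_i=0$. In case 2, average any left connection using the Haar state, or use the connection of [BGKO]. In case 3, by (7), we may take
$$(\nabla^0\xi)(X\otimes Y)=X\triangleright\xi(Y).$$
The claim applies to $\phi=\nabla-\nabla^0$, so $\nabla$ is covariant. ∎

## 4. Bimodule connections, torsion and the involution

From now on we work over $P$. By Theorem A, every bimodule connection has the form
$$(\nabla\xi)(X\otimes Y)=X\triangleright\xi(Y)-\xi(\Lambda_XY)$$
for a $U'$-map $\Lambda:T\otimes T\to T$. This is a quantum version of Nomizu's description of invariant connections [No].

**Proposition 3.** *The bimodule connections are exactly those with*
$$\Lambda_{X_0}Y=NY,\quad\Lambda_YX_0=MY,\quad\Lambda_XY=\beta(X,Y)X_0,\quad\Lambda_{X_0}X_0=rX_0\qquad(X,Y\in H),$$
*where $N,M\in\operatorname{End}_{U'}(H)$, $\beta$ is an invariant bilinear form, and $r\in\mathbb C$.*

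*Put $A=1+\epsilon N$ and $a_0=1+\epsilon r$. Then $\sigma(\Psi)=\Psi\circ\Sigma$, where the $U'$-map $\Sigma$ is determined, for $Y\in H$, by*
$$\Sigma(X_\pm\otimes Y)=s^{\mp\delta}(L\cdot Y)\otimes X_\pm,\qquad \Sigma(X_0\otimes X_0)=a_0X_0\otimes X_0,$$
$$\Sigma(X_0\otimes Y)=AY\otimes X_0,\qquad\Sigma(Y\otimes X_0)=X_0\otimes D^{-1}Y+\epsilon MY\otimes X_0 .$$

*Proof.* First take $\Lambda=0$. There is a $U'$-map $\Sigma^0$ such that, for homogeneous $Y\in T$,
$$\Sigma^0(X_\pm\otimes Y)=s^{\mp\delta\ell(Y)}(L\cdot Y)\otimes X_\pm,\qquad\Sigma^0(X_0\otimes Y)=Y\otimes X_0.$$
Indeed, by (9), on $T^\pm\otimes T$ it is the braiding $\check R_\mp$ of $U'$-modules, rescaled on each level.

By (3) and (4), the sections $\nabla^0(\xi p)-(\nabla^0\xi)p$ and $(\xi\otimes dp)\circ\Sigma^0$ agree on these vectors. The vectors generate $T\otimes T$, so $\nabla^0$ is a bimodule connection.

Now let $\Lambda$ be arbitrary and let $z\in T\otimes T$ have level $n$. Write $(\Lambda z)_m$ for the level $m$ component of $\Lambda z$. The additional term in $(\nabla(\xi p)-(\nabla\xi)p)(z)$ is
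$$\sum_{m=1,2}\xi((\Lambda z)_m)\,\tau^m\big((\tau^{n-m}-1)p\big).$$
For a bimodule connection this equals $(\xi\otimes dp)((\Sigma-\Sigma^0)z)$.

Cancel $\xi$. If $(\Lambda z)_m\ne0$, then $\tau^{n-m}-1$ agrees on $P$ with an element of $T$. By charge, that element is a multiple of $X_0$. Evaluating on the vectors in (5) forces $n-m\in\{0,2\}$. These are exactly the four listed components.

Conversely, a component with $n-m=0$ contributes nothing to $\Sigma z$. A component with $n-m=2$ contributes $\epsilon\Lambda z\otimes X_0$. ∎

The modules $T^+$ are classically the following:

- $\mathbb C^a\otimes\mathbb C^b$ for Grassmannians;
- the vector module for quadrics;
- $S^2\mathbb C^n$ and $\Lambda^2\mathbb C^n$ for Lagrangian and spinor varieties;
- modules of dimensions $16$ and $27$ in types $E_6$ and $E_7$.

It follows that $T^+\cong T^-$ exactly when the base is $\mathbb{CP}^1$, $\mathbb{CP}^2$ or a quadric, allowing for low-rank isomorphisms such as $\mathrm{Gr}(2,4)=Q_4$.

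**Proposition 4.** *A bimodule connection is torsion-free if and only if*
$$\epsilon M=AD^{-1}-1,\qquad\kappa\beta(X_+,X_-)-\kappa^{-1}\beta(X_-,X_+)=1, \tag{10}$$
*and, when the base is $\mathbb{CP}^2$, also $\beta(T^+,T^+)=\beta(T^-,T^-)=0$.*

*Proof.* We describe 2-forms through the tangent space, as in [HK]. We have $\Omega^2=(\Omega\otimes_P\Omega)/\mathcal N$, where
$$\mathcal N=\Big\{\sum dp_i\otimes dp'_i:\ \sum p_i\,dp'_i=0\Big\}.$$
For $z\in T\otimes T$, let $\hat z\in U$ be its image under multiplication. Let $R$ be the submodule of those $z$ for which $\hat z$ agrees on $P$ with an element $[z]\in T$. If $\xi=\sum p_i\,dp'_i$, then
$$\Big(\sum dp_i\otimes dp'_i\Big)(z)=(\nabla^0\xi)(z)-\sum p_i(\hat z\triangleright p'_i).$$
So $z$ annihilates $\mathcal N$ exactly when the last sum depends only on $\xi$. In that case the sum is a covariant left-linear map $\Omega\to\mathcal O$, hence an evaluation. Thus the annihilator of $\mathcal N$ is $R$.

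The torsion of $\xi$, evaluated at $z\in R$, is therefore $\xi([z]-\Lambda z)$. We must solve $\Lambda z=[z]$ on $R$. The module $R$ is graded by charge, and we treat each charge in turn.

*Charge $\pm1$.* For $z=X_0\otimes Y+Y'\otimes X_0$ with $Y,Y'\in T^\pm$,
$$\epsilon\hat z=(DY+Y')\tau^2-(Y+Y').$$
For $0\ne Z\in T^\pm$, the operator $Z\tau^2$ cannot agree on $P$ with an element of $T^\pm$. Otherwise simplicity and Schur's lemma would make $X_\pm\tau^2$ a multiple of $X_\pm$ on $P$, contradicting (5).

So $z\in R$ exactly when $Y'=-DY$, and then $\epsilon[z]=(D-1)Y$. The condition $\epsilon(N-MD)=D-1$ is the first equation in (10).

*Charge $0$.* The invariant tensors of charge zero have a basis $z_{+-},z_{-+},X_0\otimes X_0$, with $z_{\pm\mp}\in T^\pm\otimes T^\mp$. Suppose $a\hat z_{+-}+bX_0^2=cX_0$ on $P$. Evaluating on all $v_{-n}$ gives $b=c=0$.

The invariant functional $z\mapsto\langle v_1,\hat zv_1\rangle$ on $T^+\otimes T^-$ is nonzero at $X_+\otimes X_-$. It is therefore nonzero at $z_{+-}$, and $a=0$.

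Hence the charge zero part of $R$ contains the trivial module at most once. By (4), it contains $z_0=\kappa X_+\otimes X_--\kappa^{-1}X_-\otimes X_+$, with $[z_0]=X_0$. Both $\Lambda$ and $[\,\cdot\,]$ are invariant maps from this part to $\mathbb CX_0$. They agree exactly when they agree at $z_0$. This is the second equation in (10).

*Charge $\pm2$.* Here $[z]=0$, so $\beta$ must vanish on the invariant vectors of $R\cap(T^\pm\otimes T^\pm)$. There are no nonzero invariant vectors in $T^\pm\otimes T^\pm$ unless $T^+\cong T^-$. In that case they form a line $\mathbb Cz_{\pm\pm}$.

For $\mathbb{CP}^1$ and the quadrics, $V(\delta\varpi)$ is an orthogonal vector representation with extreme vectors $v_{\pm\delta}$. A monomial in the $E_i$ containing $E$ twice takes $v_{-\delta}$ to a nonzero multiple of $v_\delta$. So $z\mapsto\langle v_\delta,\hat zv_{-\delta}\rangle$ is a nonzero invariant functional on $T^+\otimes T^+$. Hence $z_{++}\notin R$, and similarly $z_{--}\notin R$. No condition arises.

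For $\mathbb{CP}^2$, the branching rule shows that each $V(\lambda)^{U'}$ is one-dimensional. The operator $\hat z_{\pm\pm}$ preserves this line and has nonzero weight, so it kills the line. Thus $z_{\pm\pm}\in R$, which gives the extra condition. ∎

For $\mathfrak{sl}_2$ this proof gives $\dim R=3$. So our $\Omega^2$ is the rank three module used in [BM].

**Proposition 5.** *A torsion-free bimodule connection is star-compatible if and only if $(AJ)^2=1$ and $|a_0|=1$.*

*Proof.* The condition is $(\Sigma j)^2=1$. For $Y\in H$,
$$j\Sigma j(Y\otimes X_\pm)=s^{\pm\delta}X_\pm\otimes(L^{-1}\cdot Y),$$
and $\Sigma$ maps this to $Y\otimes X_\pm$. As $(\Sigma j)^2$ is $U'$-linear, the condition always holds on $H\otimes H$.

On $X_0\otimes X_0$ it reads $|a_0|=1$. On $H\otimes X_0$ it reads $(AJ)^2=1$. Finally, since $JDJ=D^{-1}$,
$$(\Sigma j)^2(X_0\otimes Y)=X_0\otimes Y+\epsilon(MD+AJMJ)Y\otimes X_0 .$$
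By (10) and $(AJ)^2=1$, we have $\epsilon MD=A-D$ and $\epsilon AJMJ=D-A$. So the last term vanishes. ∎

## 5. Metric compatibility

Fix an invariant inner product on $T$, with orthonormal basis $w_i$. Regard sections as row vectors $(\xi(w_i))_i$. By (6), any Hermitian metric has the form $h(\xi,\eta)=\xi\mathbf h\eta^*$, where
$$\mathbf h=\sum_{a,b}\zeta_a^*\,h(\zeta_a,\zeta_b)\,\zeta_b\in\mathcal O\otimes\operatorname{End}(T).$$
This matrix is positive. For $u\in U'$ it satisfies
$$u\triangleright\mathbf h=S(u_{(1)})\,\mathbf h\,u_{(2)}, \tag{11}$$
where elements of $U'$ on the right act on $T$. In particular $L\triangleright\mathbf h=L^{-1}\mathbf hL$.

Put $\Lambda_\pm=\Lambda_{X_\pm}$ and $\mathcal A=1+\epsilon\Lambda_{X_0}=A\oplus a_0$.

**Lemma 6.** *A bimodule connection preserves $h$ if and only if*
$$L(X_\pm\triangleright\mathbf h)+\Lambda_\pm\tau(\mathbf h)+\mathbf h\Lambda_{JX_\pm}^*=0,\qquad\mathcal A\,\tau^2(\mathbf h)=\mathbf h\,\mathcal A^*. \tag{12}$$
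*In that case it also preserves an invariant metric, the Haar average of $h$.*

*Proof.* It suffices to evaluate the compatibility equation at $X_\pm$ and $X_0$. For $X=X_\pm$, equations (3), (8) and (11) give
$$X\triangleright(\xi\mathbf h\eta^*)=(X\triangleright\xi)\tau(\mathbf h\eta^*)+\xi L(X\triangleright\mathbf h)\tau(\eta^*)+\xi\mathbf h\,\tau((JX\triangleright\eta)^*).$$
The other side of the equation is
$$(X\triangleright\xi-\xi\Lambda_X)\tau(\mathbf h\eta^*)+\xi\mathbf h\,\tau\big((JX\triangleright\eta-\eta\Lambda_{JX})^*\big).$$
Subtracting and cancelling $\xi$ and $\eta$ gives the first equation. For $X_0$, the same computation with $(1,\tau^2)$ in place of $(L,\tau)$ gives the second.

Apply the Haar state to each entry of $\mathbf h$. By invariance of the state, the resulting constant matrix $\bar{\mathbf h}\geq0$ satisfies (11) and (12). In particular it is $U'$-linear.

By faithfulness of the Haar state, $\mathbf h$ vanishes on the submodule $\ker\bar{\mathbf h}$. Any section vanishing on $(\ker\bar{\mathbf h})^\perp$ then has $h(\xi,\xi)=0$. So $\ker\bar{\mathbf h}=0$, and $\bar{\mathbf h}$ defines the invariant metric with inner product $\langle\,\cdot\,,\bar{\mathbf h}^{-1}\cdot\,\rangle$. ∎

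For an invariant metric we may take $\mathbf h=1$. By equivariance, (12) becomes
$$\langle Z,\Lambda_XY\rangle+\langle\Lambda_{JX}Z,Y\rangle=0\qquad(X,Y,Z\in T). \tag{13}$$
If $X_0\perp H$, this says exactly that
$$A=A^*,\qquad a_0\in\mathbb R,\qquad g_0\,\beta(X,Y)=-\langle MJX,Y\rangle. \tag{14}$$

**Lemma 7.** *If an invariant metric has a Levi-Civita connection, then $X_0\perp H$.*

*Proof.* This follows from Schur's lemma unless $\mathfrak g=\mathfrak{sl}_2$. In that case $\dim H=2$.

Each $\Lambda_X$ with $X\in H$ maps $H$ to $\mathbb CX_0$ and $X_0$ to $H$, while $\Lambda_{X_0}$ preserves both summands. So (13) holds separately for the block-diagonal part $g'$ and the off-diagonal part $g''$ of the inner product. In particular (14) holds for $g'$, and $a_0=\pm1$.

Suppose $\varphi=g''(X_0,\cdot)|_H$ is nonzero. Taking $X=X_0$ in (13) gives $\varphi A=a_0\varphi$. The spectrum of $A$ is real and closed under inversion, so both eigenvalues lie in $\{\pm1\}$. Thus $\ker\varphi=\mathbb Cw$ with $Aw=\pm w$.

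Now apply (13) to $g''$, with $X,Z\in H$ and $Y=w$. This gives $\beta(X,w)=0$ for all $X$. By (10) and (14),
$$0=g'(w,(AD^{-1}-1)X)=g'(w,(\pm D^{-1}-1)X)\qquad\text{for all }X\in H.$$
This is impossible, because $\pm D^{-1}-1$ is invertible. ∎

*Proof of Theorem B(2).* The pair $(A,a_0)$ determines $N$ and $r$. It determines $M$ by (10) and $\beta$ by (14). The form $\beta$ so defined is invariant, since $J(u\cdot X)=S(u)^*\cdot JX$.

The second equation in (10) becomes
$$\langle MX_-,X_-\rangle-\langle MX_+,X_+\rangle=g_0,$$
which is the second equation in (1). Proposition 5 and (14) give $(AJ)^2=1$, $A=A^*$ and $a_0=\pm1$.

Over $\mathbb{CP}^2$ the extra condition is $MT^\pm\perp T^\mp$. For $X\in T^+$ and $Y\in T^-$ it reads
$$\gamma\langle X,AY\rangle=\langle X,Y\rangle=\gamma^{-1}\langle X,AY\rangle.$$
This holds exactly when $h$ and $A$ are diagonal. ∎

## 6. Solving the equations

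### Diagonal solutions

Let $h$ and $A$ be diagonal. This is automatic for an invariant metric when $T^+\not\cong T^-$. Then $A|_{T^\pm}=t^{\pm1}$ with $t$ real, and (1) becomes (2). That equation has one positive and one negative root. With $a_0=\pm1$ we get four connections. Note that $t=\gamma$ is never a root, since $\epsilon g_0\ne0$.

Fix $g_\pm,g_0$ and let $q\to1$. The roots tend to $1$ and $-g_-/g_+$. So $N=(A-1)/\epsilon$ and $r=(a_0-1)/\epsilon$ can stay bounded only if $t>0$ and $a_0=1$. In that case
$$t/\gamma=1-\epsilon\omega+O(\epsilon^2),\qquad \omega=\frac{g_0}{g_++g_-},$$
and therefore
$$N|_{T^\pm}\to\pm(\delta-\omega),\qquad M|_{T^\pm}\to\mp\omega,\qquad r=0.$$

At $q=1$ we have $[X_0,X_\pm]=\pm\delta X_\pm$, and $J$ is conjugation with respect to the compact real form. The limits of (10) and (14) are the classical torsion and metric equations. If $g_+=g_-$, both the metric and the limiting Nomizu map are real with respect to $J$. The limit is then the classical Levi-Civita connection.

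Next we decide which of the four are star-preserving. By the Leibniz rules and star-compatibility,
$$\xi\longmapsto\nabla\xi-\sigma\dagger\nabla(\xi^*)$$
is a bimodule map. By Theorem A it is dual to a level-preserving map $T\otimes T\to T$. The only possible component is $H\otimes H\to\mathbb CX_0$.

So it suffices to test the section $\theta$ with $\theta(X_0)=1$ and $\theta(H)=0$. As $\theta^*=-\theta$, the condition is
$$\beta(z)+\overline{\beta(j\Sigma z)}=0\qquad(z\in H\otimes H).$$
Only the generators $X_\pm\otimes X_\mp$ need checking, and $j\Sigma(X_\pm\otimes X_\mp)=\kappa^{\mp2}X_\mp\otimes X_\pm$. The condition becomes $\langle MX_-,X_-\rangle+\langle MX_+,X_+\rangle=0$, that is,
$$(\gamma/t-1)g_-+(t/\gamma-1)g_+=0.$$
As $t\ne\gamma$, this means $t=\gamma g_-/g_+$. This positive number solves (2) exactly when $2(g_+-g_-)=\epsilon g_0$.

In particular, every real diagonal metric at $q=1$ has a deformation, namely $g_\pm=g\pm\epsilon g_0/4$, with a star-preserving Levi-Civita connection.

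### The bases $\mathbb{CP}^1$ and $Q_n$

Give $V=T^+$ the invariant inner product with $\|X_+\|=1$. Since $V$ is self-dual, it has an antilinear map $J_V$ with $J_V(u\cdot v)=S(u)^*\cdot J_Vv$ and $J_V^2=\pm1$.

The sign is $+$. This is trivial for $\mathbb{CP}^1$. For $Q_n$ we have $J_VE_j=-F_jJ_V$ and $J_VF_j=-E_jJ_V$. The extreme vectors of the vector module are joined by a word of even length, palindromic up to commuting letters. So $J_V^2$ is positive.

Let $\rho'$ be the Weyl vector of $U'$. Schur's lemma and $S^2=\operatorname{Ad}K_{2\rho'}$ give $\|J_Vv\|^2=\langle v,K_{2\rho'}\cdot v\rangle$, the constant being fixed by $J_V^2=1$. Hence
$$k:=\kappa\|J_VX_+\|=\begin{cases}s&\text{for }\mathbb{CP}^1,\\ s^{1-n/2}&\text{for }Q_n.\end{cases}$$

Identify $H$ with $V\otimes\mathbb C^2$ by $v\otimes f_+=v$ and $v\otimes f_-=JJ_Vv$. Then $J=J_V\otimes\mathcal J$, where $\mathcal Jf_\pm=f_\mp$, and $A$ is a $2\times2$ matrix. The metric on $H$ is $k^{-1}\langle\,,\rangle_V\otimes\mathsf G$, with
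$$\mathsf G=\begin{pmatrix}m+\nu&b\\ \bar b&m-\nu\end{pmatrix}>0,\qquad m+\nu=kg_+,\qquad m-\nu=g_-/k .$$
Put
$$\eta=\gamma k,\qquad\eta_\pm=\tfrac12(\eta\pm\eta^{-1}),\qquad\varrho=\sqrt{m^2-|b|^2},\qquad I=\frac1\varrho\begin{pmatrix}m&b\\-\bar b&-m\end{pmatrix}.$$

**Proposition 8.** *The self-adjoint solutions of (1) are exactly the following.*

(a) *$A=t\,\frac{1+I}2+t^{-1}\frac{1-I}2$, where $t$ is a nonzero real root of*
$$(\varrho+\nu)(\varrho\eta_+-m\eta_-)\,t^2+\chi\varrho\, t-(\varrho-\nu)(\varrho\eta_++m\eta_-)=0. \tag{15}$$

(b) *Only when $\nu=0$: the matrices*
$$A=\mathsf G^{-1}\begin{pmatrix}x&z\\ \bar z&x\end{pmatrix},\qquad x=|b|\cos\vartheta,\qquad z=\frac b{|b|}(m\cos\vartheta+i\varrho\sin\vartheta),$$
*where $2\eta_-|b|\cos\vartheta=\chi$. If $b=0$, read $b/|b|$ as $1$.*

*Proof.* The conditions are $\mathcal JA\mathcal J=A^{-1}$ and
$$\eta(\mathsf GA)_{--}-\eta^{-1}(\mathsf GA)_{++}=\chi.$$
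The spectrum of $A$ is therefore $\{t,t^{-1}\}$ or $\{1,-1\}$.

Direct multiplication shows that $I^2=1$, that $\mathcal JI\mathcal J=-I$, and that $\mathsf GI$ is Hermitian. So the two eigenlines of $I$ solve the nontrivial quadratic equation $\mathsf G(\mathcal Jv,v)=0$, and they are its only solutions.

If $A$ has an eigenvalue $t\ne\pm1$, its eigenlines are orthogonal and interchanged by $\mathcal J$. They are therefore the eigenlines of $I$. So $A$ has the form in (a), which also covers $A=\pm1$. Equation (15) follows from
$$\big(\mathsf G\tfrac{1+I}2\big)_{\pm\pm}=\frac{(m\pm\varrho)(\varrho+\nu)}{2\varrho},\qquad\big(\mathsf G\tfrac{1-I}2\big)_{\pm\pm}=\frac{(m\mp\varrho)(\varrho-\nu)}{2\varrho}.$$

If the spectrum is $\{1,-1\}$, the eigenlines are spanned by orthogonal $\mathcal J$-fixed vectors. So $\mathsf G$ is real on the $\mathcal J$-fixed plane, which means $\nu=0$. Commutation of $A$ with $\mathcal J$ then says that the Hermitian matrix $\mathsf GA$ has equal diagonal entries $x$.

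The conditions $\operatorname{tr}A=0$ and $\det A=-1$ read
$$mx=\operatorname{Re}(\bar bz),\qquad |z|^2-x^2=\varrho^2.$$
Their solutions are parametrized by $\vartheta$ as in (b). The remaining equation is $2\eta_-x=\chi$. ∎

For a diagonal metric, $b=0$, and (a) gives the four connections already found. Family (b) occurs exactly when $\nu=\chi=0$, that is, when
$$g_-=k^2g_+,\qquad\epsilon g_0=(1-k^2)g_+.$$
For $\mathbb{CP}^1$ this would give $g_0=-g_+$, which is impossible. For $Q_n$ it defines one ray of positive metrics, with a circle of solutions for each sign $a_0$. This proves Theorem B(3).

The discriminant of (15) is
$$\chi^2\varrho^2+4(\varrho^2-\nu^2)(m^2-|b|^2\eta_+^2).$$
For $SU_q(2)$ we have $k=s$ and $\eta=s^5$. Take $m=1$ and $\nu=0$, and let $g_0\to0$ and $|b|\to1$. The discriminant divided by $\varrho^2$ tends to
$$(s-s^{-1})^2-(s^5-s^{-5})^2<0.$$
So the discriminant is negative at some positive metric. All nearby metrics with $\nu\ne0$ have no solution of either type. Together with part 1, proved next, this gives Theorem B(4).

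## 7. Non-invariant metrics have no Levi-Civita connection

Let $\nabla$ be a Levi-Civita connection for an arbitrary Hermitian metric $h$. By Lemma 6 it is also one for the Haar average of $h$. Use that average as the reference inner product. By Lemma 7, $X_0\perp H$, so (10), (13) and (14) hold. To prove Theorem B(1), it remains to show that $\mathbf h$ is constant. Suppose it is not.

**Step 1: an action on matrices.** By (12), $\tau^2(\mathbf h)=\mathcal A^{-1}\mathbf h\mathcal A$. Since $\tau$ has positive eigenvalues, $\tau(\mathbf h)=C^{-1}\mathbf hC$, where $C=|\mathcal A|^{1/2}$.

Let $\mathcal S=\{\mathbf h(u):u\in U\}\subset\operatorname{End}(T)$. This subspace is closed under adjoints. For $y\in\operatorname{End}(T)$ define
$$y\triangleleft\tau=C^{-1}yC,\qquad y\triangleleft L=L^{-1}yL,\qquad y\triangleleft X_\pm=L^{-1}\big(y\Lambda_\pm-\Lambda_\pm(y\triangleleft\tau)\big).$$
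By (11), (12) and (13), $\mathbf h(u)\triangleleft u'=\mathbf h(uu')$ for $u'=\tau,L,X_\pm$. So these operators preserve $\mathcal S$ and satisfy there the relations (4), as a right action.

The same equations show that the entries of $\mathbf h$ span a $U$-submodule of $\mathcal O$. It is a nontrivial module, and $\mathfrak g$ is simple, so $E$ does not act on it as zero. Hence $\mathcal S\triangleleft X_+\ne0$.

**Step 2: the eigenvalues of $A$.** If $A^2=1$, then $C=1$. The relation $\tau X_+=\gamma^{1/2}X_+\tau$ then forces $\mathcal S\triangleleft X_+=0$, contradicting Step 1.

So $H=H_1\oplus H_{-1}$, where $A=t^{\pm1}$ on $H_{\pm1}$ and $|t|\ne1$. The two summands are simple, orthogonal, and interchanged by $J$. Give $H_{\pm1}$ degree $\pm1$ and $X_0$ degree $0$. This grades $\operatorname{End}(T)$, in degrees $-2,\dots,2$, by the eigenspaces of $\triangleleft\,\tau$. The subspace $\mathcal S$ is graded.

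The matrix $\Lambda_+$ has components only in degrees $\pm1$. On $\mathcal S$, the nonzero operator $\triangleleft X_+$ multiplies $\tau$-eigenvalues by $\gamma^{-1/2}$. So $|t|=\gamma^{\pm1}$. Relabel so that $|t|=\gamma$. Then $\triangleleft X_+$ raises degrees on $\mathcal S$ by exactly one.

It follows that $\mathcal S$ has a nonzero element of odd degree. Taking the adjoint if necessary, we obtain $0\ne y\in\mathcal S$ of degree one. Write
$$yX_0=p\in H_1,\qquad y|_{H_{-1}}=\psi(\cdot)X_0 .$$

**Step 3: $H_{\pm1}=T^\pm$.** Let $\Lambda'$ be the degree $-1$ component of $\Lambda_+$. The degree zero component of $y\triangleleft X_+$ vanishes, so
$$y\Lambda'=\gamma^{-1/2}\Lambda'y. \tag{16}$$
Suppose $T^+\ne H_1$. Applying $J$ gives $T^-\ne H_{-1}$ as well. Let $\Pi_{\pm1}$ be the projections onto $H_{\pm1}$. By (10),
$$\epsilon\,\Pi_{-1}MX_+=((\gamma t)^{-1}-1)\Pi_{-1}X_+\ne0,\qquad\epsilon\,\Pi_1MX_-=(\gamma t-1)\Pi_1X_-\ne0 .$$
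The first inequality gives $\Lambda'X_0\ne0$. By (14), the second gives $\Lambda'|_{H_1}\ne0$.

Restricting (16) to $H_1$ now gives $p=0$. Restricting it to $H_{-1}$ gives $\psi=0$. This contradicts $y\neq 0$.

So $H_{\pm1}=T^\pm$, and the averaged metric is diagonal. Since $\gamma$ is not a root of (2), we have $t=-\gamma$. By (10) and (2),
$$\epsilon M=-2,\qquad 2(g_+-g_-)=\epsilon g_0. \tag{17}$$

**Step 4: the remaining case.** Put
$$Q=\kappa\Lambda_+\Lambda_--\kappa^{-1}\Lambda_-\Lambda_+,\qquad Z=L^2+\epsilon Q.$$
We have $L\Lambda_\pm L^{-1}=s^{\pm(\delta-2)}\Lambda_\pm$ and $C^{-1}\Lambda_\pm C=s^{\mp\delta}\Lambda_\pm$. Expanding, the mixed terms cancel and we get
$$x\triangleleft(\kappa X_+X_--\kappa^{-1}X_-X_+)=L^{-2}\big(xQ-Q(x\triangleleft\tau^2)\big).$$
The last relation in (4) therefore gives
$$xZ=\gamma^{-n}Zx\qquad\text{for }x\in\mathcal S\text{ of degree }n. \tag{18}$$
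By (14) and (17), $ZX_0=-X_0$, and for $Y\in H$,
$$ZY=L^2\cdot Y+\frac4{\epsilon g_0}\big(\kappa^2\langle X_+,Y\rangle X_+-\kappa^{-2}\langle X_-,Y\rangle X_-\big).$$
So $Z$ preserves $T^\pm$ and commutes with $L$. It is positive definite on $T^+$ if $\epsilon>0$, and on $T^-$ if $\epsilon<0$.

Applying (18) to $y$ gives
$$Zp=-\gamma p,\qquad\psi Z=-\gamma^{-1}\psi.$$
Let $y'=y\triangleleft X_+\in\mathcal S$. It has degree two, so it maps $T^-$ to $T^+$.

- Suppose $\epsilon>0$. Then $p=0$, so $\psi\ne0$, and $y'$ is a nonzero multiple of $\psi(\cdot)X_+$. Thus $y'Z=-\gamma^{-1}y'$, and (18) gives $Zy'=-\gamma y'$. This contradicts positivity of $Z$ on $T^+$.

- Suppose $\epsilon<0$. Then $\psi=0$, so $p\ne0$, and $y'=\beta(X_+,\cdot)\,L^{-1}\cdot p\ne0$. Thus $Zy'=-\gamma y'$, and (18) gives $y'Z=-\gamma^{-1}y'$. This contradicts positivity of $Z$ on $T^-$.

Hence $\mathbf h$ is constant. This proves part 1 and completes the proof of Theorem B. ∎
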